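\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Exact conditions for the surjective and injective relations between a symmetric potential and its scattering matrix in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the map from a symmetric potential on the line to its scattering matrix on a prescribed set of wave numbers, and we find exact conditions for it to be surjective and to be injective. Integrable potentials produce every continuous admissible S-matrix on a compact set $K$ if and only if $K$ is a Helson set. Such sets can be uncountable. Potentials supported in a given interval $[-a,a]$ do so if and only if $K$ is finite. On the latter class, the S-matrix on a set $\Lambda$ determines the potential if and only if the functions $\cos 2kx$, $k\in\Lambda\cup\{0\}$, are complete on $(0,a)$. Hence the whole matrix needs exactly the same energies as the odd phase shift alone, and the critical density is $2a/\pi$.
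\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The scattering matrix gives the outgoing amplitudes of a wave in terms of the incoming ones. Lee \cite{Lee} considered it for a symmetric potential on $[-a,a]$ at one energy, and argued that the relation between the potential and the matrix is surjective but not injective. That argument attaches a matrix to each potential, but does not say which matrices occur. Here we treat whole sets of energies and give a necessary and sufficient condition for each property.

First, we determine the compact sets of energies on which an integrable symmetric potential can have an arbitrary S-matrix. Second, we solve the same problem for potentials on a fixed interval. Third, we determine the sets of energies on which the S-matrix distinguishes all potentials on that interval. Table~\ref{tab} collects the answers.

\begin{table}[h]
\caption{\label{tab}The results. $K\subset(0,\infty)$ is compact and $\Lambda\subset(0,\infty)$ is arbitrary.}
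\begin{ruledtabular}
\begin{tabular}{llll}
Symmetric potentials & Property & Exact condition & Theorem\\ \hline
integrable on $\R$ & surjective on $K$ & $K$ is a Helson set & \ref{thH}\\
supported in $[-a,a]$ & surjective on $K$ & $K$ is finite & \ref{thF}\\
supported in $[-a,a]$ & injective on $\Lambda$ & $\{\cos2kx\}_{k\in\Lambda\cup\{0\}}$ is complete & \ref{thI}
\end{tabular}
\end{ruledtabular}
\end{table}

The closest results on surjectivity concern one energy. Mostafazadeh \cite{Mos} realized arbitrary scattering data at one wave number by placing complex potentials side by side. Burghelea, Saldanha and Tomei \cite{BST} described the one-energy monodromy map of real potentials on a fixed interval. For the related Bloch equation on a band of frequencies, approximate control is known \cite{LK}, and exact control in finite time with bounded controls fails \cite{BCR}. We borrow concatenation and commutators from \cite{Mos,LK}, and the enlargement of a reachable semigroup from \cite{JK}. To our knowledge, the sets of energies that allow exact realization have not been identified before.

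The closest result on injectivity is due to Horv\'ath \cite{Hor}. His theorem shows that a completeness condition is necessary and sufficient for values of the Dirichlet Weyl function to determine a potential. In our setting these values are the odd phase shift. Korotyaev \cite{Kor} gave a sufficient condition on the half-line for wave numbers close to a lattice. The S-matrix contains a second phase shift, so one might expect half as many energies to suffice. We prove that not even one energy can be saved. The counterexamples are Darboux partners \cite{Dei}. Symmetric pairs with opposite reflection coefficients are known from the resonance problem \cite{Zwo}, and the reduction to a first-order system is used in \cite{FHMP}.

\section{Theory}

We take $\hbar^2/2m=1$, so that $E=k^2$ with $k>0$. All potentials are real and integrable, and symmetric means $V(-x)=V(x)$. A solution of
\begin{equation}\label{schr}
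-\Psi''+V\Psi=k^2\Psi
\end{equation}
behaves like $Ae^{ikx}+Be^{-ikx}$ at $-\infty$ and like $Ce^{ikx}+De^{-ikx}$ at $+\infty$. The S-matrix and the transfer matrix are defined by
\begin{equation}
\binom BC=S_V\binom AD,\qquad \binom CD=M_V\binom AB .
\end{equation}
Write $\Psi=X_1e^{ikx}+X_2e^{-ikx}$ and $\Psi'=ik(X_1e^{ikx}-X_2e^{-ikx})$. Then Eq.~(\ref{schr}) becomes $X'=VNX$, and
\begin{equation}\label{dyson}
N(x)=\frac1{2ik}\begin{pmatrix}1&e^{-2ikx}\\-e^{2ikx}&-1\end{pmatrix},\qquad
M_V=I+\sum_{n\ge1}\int_{x_1>\dots>x_n}V(x_1)N(x_1)\cdots V(x_n)N(x_n)\,dx .
\end{equation}
If $W$ is supported to the right of $V$, then $M_{V+W}=M_WM_V$. Since $N$ lies in the Lie algebra of $SU(1,1)$,
\begin{equation}\label{su}
M_V=\begin{pmatrix}\bar\alpha&\bar\beta\\ \beta&\alpha\end{pmatrix},\quad |\alpha|^2-|\beta|^2=1,\qquad
S_V=\frac1\alpha\begin{pmatrix}-\beta&1\\1&\bar\beta\end{pmatrix}.
\end{equation}

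We call a matrix \emph{admissible} if it is unitary and has the form
\begin{equation}
S=\begin{pmatrix}R&T\\T&R\end{pmatrix},\qquad T\neq0 .
\end{equation}
The S-matrix of a symmetric potential is admissible. Its phase shifts $\delta_\pm$ arise from the two parities.

\emph{Even case.} Here $A=D$, and $\Psi$ is asymptotic at $+\infty$ to a multiple of $\cos(kx+\delta_+)$, where $e^{2i\delta_+}=T+R$.

\emph{Odd case.} Here $A=-D$, and $\Psi$ is asymptotic at $+\infty$ to a multiple of $\sin(kx+\delta_-)$, where $e^{2i\delta_-}=T-R$.

Note that $T=e^{i(\delta_++\delta_-)}\cos(\delta_+-\delta_-)$. The next lemma reduces the construction of a symmetric potential to the half-line.

\begin{lemma}\label{half}
Let $S$ be admissible with phase shifts $\delta_\pm$, and put $r=1/\cos(\delta_+-\delta_-)$. Let $g_S\in SU(1,1)$ be the matrix of the form (\ref{su}) with
\[
\alpha=\tfrac12(e^{-i\delta_+}+re^{-i\delta_-}),\qquad \beta=\tfrac12(e^{-i\delta_+}-re^{-i\delta_-}).
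\]
If $V$ is symmetric and $V1_{(0,\infty)}$ has transfer matrix $g_S$ at $k$, then $S_V(k)=S$.
\end{lemma}

\emph{Proof.} We have $|\alpha|^2-|\beta|^2=r\cos(\delta_+-\delta_-)=1$. At $x=0$ the even and odd solutions have $X$ proportional to $(1,1)$ and $(1,-1)$. The matrix $g_S$ maps these vectors to $(e^{i\delta_+},e^{-i\delta_+})$ and $r(e^{i\delta_-},-e^{-i\delta_-})$. So $V$ has the required phase shifts. \qed

\subsection{Prove Surjectivity for Integrable Potentials}

Fix a nonempty compact set $K\subset(0,\infty)$. For a finite complex measure $\mu$ on $\R$ put $\hat\mu(k)=\int e^{2ikx}d\mu(x)$, and define
\begin{equation}
\cA=\{\hat\mu|_K\},\qquad \cA_+=\{\hat\mu|_K:\ {\rm supp}\,\mu\subset[0,\infty)\},\qquad \|f\|=\inf\{\|\mu\|:\hat\mu|_K=f\}.
\end{equation}
We use the following standard facts \cite{Rud,Kah}. The space $\cA$ is a Banach algebra with maximal ideal space $K$. It is closed under conjugation and contains the restrictions of smooth functions. The map $x\mapsto e^{2ikx}$ is continuous into $\cA$, and multiplication by $e^{2ikx}$ is an isometry. An element with no zero on $K$ has a logarithm in $\cA$; this follows from the Wiener--L\'evy theorem, since a continuous logarithm exists on any compact subset of the line.

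The set $K$ is a \emph{Helson set} if $\cA=C(K)$. The weaker condition $\cA_+=\cA$ was studied on the circle by Kahane and Katznelson \cite{KK}.

\begin{theorem}[Wik \cite{Wik}]\label{wik}
Every continuous function on a Helson subset of the unit circle is the restriction of a series $\sum_{n\ge0}c_nz^n$ with $\sum|c_n|<\infty$.
\end{theorem}

Choose $s>0$ with $2sK\subset(0,\pi)$. Absolutely convergent Fourier series and integrals coincide locally \cite{Rud}, so $z=e^{2isk}$ maps a Helson set $K$ to a Helson subset of the circle. Therefore $\cA_+=\cA=C(K)$ for every Helson set $K$.

\begin{theorem}\label{thH}
Let $K\subset(0,\infty)$ be compact and nonempty.

(a) For symmetric $V\in L^1(\R)$, the entries of $S_V|_K$ belong to $\cA$. Every admissible matrix function with entries in $\cA$ arises in this way if and only if $\cA_+=\cA$.

(b) Every continuous admissible matrix function on $K$ equals $S_V|_K$ for some symmetric $V\in L^1(\R)$ if and only if $K$ is a Helson set.

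(c) Suppose $\cA_+=\cA$, and let $S$ be admissible with entries in $\cA$. Let $V_0$ be any symmetric potential supported in $[-L,L]$, and let $\eta>0$. Then $S_V|_K=S$ for some $V=V_0+W(|x|)$, where $W$ is smooth, vanishes on $(-\infty,L]$, satisfies $\|W\|_\infty\le\eta$, and has $\|W\|_1$ bounded independently of $\eta$.
\end{theorem}

In (c), $\|W\|_p\to0$ as $\eta\to0$ for every $p>1$. So for $1<p<\infty$ the potentials with a given $S$ are dense among the symmetric functions in $L^p(\R)$.

We give matrices over $\cA$ the maximum row sum norm. Let $G$ be the group of matrices of the form (\ref{su}) with $\alpha,\beta\in\cA$. Since $\|N(x)\|=\|1/k\|$ for all $x$, the series (\ref{dyson}) converges in this norm. Thus $V\mapsto M_V$ is continuous from $L^1$ to $G$, and
\begin{equation}\label{born}
M_V=I+\int VN\,dx+O(\|V\|_1^2)
\end{equation}
for bounded $\|V\|_1$, wherever $V$ is supported. As $\alpha$ has no zero, the entries of $S_V$ lie in $\cA$.

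\subsubsection{Necessity}

Let $\cB\subset\cA$ consist of the restrictions $\hat\mu|_K$ with $\int(1+x_-)\,d|\mu|<\infty$, where $x_-=\max(-x,0)$. The weight is submultiplicative, so $\cB$ is a Banach algebra in the quotient norm. It contains $1/k$. Multiplying out the rank-one matrices in Eq.~(\ref{dyson}) gives
\begin{equation}
\frac1T=\alpha=1-\sum_{n\ge1}(2ik)^{-n}\int_{x_1>\dots>x_n}V(x_1)\cdots V(x_n)\prod_{j<n}\big(e^{2ik(x_j-x_{j+1})}-1\big)\,dx .
\end{equation}
The $n$th integral is the transform of a measure on $[0,\infty)$ of norm at most $2^{n-1}\|V\|_1^n/n!$. Hence $1/T\in\cB$ for every integrable potential.

Suppose that every admissible $S$ with entries in $\cA$ is realized. For real $f\in\cA$ with $\|f\|<1$, choose
\begin{equation}\label{test}
R=0,\qquad 1/T=\sqrt{1-f^2}\pm if .
\end{equation}
Subtracting the two choices shows that $f\in\cB$. Therefore $\cB=\cA$. By the open mapping theorem there is a constant $c$ such that every $F\in\cA$ equals $\hat\mu|_K$ with $\int(1+x_-)\,d|\mu|\le c\|F\|$.

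Given $f\in\cA$, apply this to $F=e^{-2ikL}f$ with $L=2c$, and translate $\mu$ to the right by $L$. The new measure represents $f$ and has norm at most $c\|f\|$. Its mass on $(-\infty,0)$ is at most $c\|f\|/(1+L)\le\|f\|/2$. So $f=\hat\nu|_K+f_1$, where $\nu$ is supported in $[0,\infty)$, $\|\nu\|\le c\|f\|$ and $\|f_1\|\le\|f\|/2$. Repeating the step with $f_1$ and summing gives $f\in\cA_+$. This proves necessity in (a).

If every continuous admissible $S$ is realized, use Eq.~(\ref{test}) with any real continuous $f$ such that $|f|<1$. It gives $f\in\cA$, so $K$ is a Helson set. This proves necessity in (b). \qed

\subsubsection{Sufficiency}

Assume $\cA_+=\cA$. We say that $g\in G$ is \emph{reachable at cost} $\kappa$ if for all $L,\varepsilon>0$ there is a real $W\in C_c^\infty(L,\infty)$ with
\[
\|W\|_1\le\kappa,\qquad \|W\|_\infty\le\varepsilon,\qquad \|M_W-g\|\le\varepsilon .
\]
A limit of elements reachable at cost $\kappa$ is reachable at cost $\kappa$. A product is reachable at the sum of the costs, because the second potential can be placed to the right of the first. Below, $c$ denotes constants that depend only on $K$. For $f\in\cA$ put
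\[
\xi(f)=\begin{pmatrix}0&\bar f\\ f&0\end{pmatrix}.
\]

\emph{Step 1. For all $f,L,\varepsilon$ there is a real $W\in C_c^\infty(L,\infty)$ with $\|W\|_1+\|W\|_\infty\le c\|f\|$ and $\|\int WN\,dx-\xi(f)\|\le\varepsilon$.}

By the open mapping theorem, every $F\in\cA$ is represented by a measure on $[0,\infty)$ of norm at most $c\|F\|$. Apply this to $F=-2ike^{-2ikL'}f$ and translate by $L'$. We obtain $\mu$ on $[L',\infty)$ with $\hat\mu|_K=-2ikf$ and $\|\mu\|\le c\|f\|$, where $c$ does not depend on $L'$.

Fix a Schwartz function $\rho$ with $\hat\rho=1$ on $K$ and $\hat\rho=0$ on $(-\infty,0]$. The real smooth function $W_0=2\,{\rm Re}(\rho*\mu)$ has $\hat W_0|_K=-2ikf$ and $\hat W_0(0)=0$. Hence $\int W_0N\,dx=\xi(f)$, and also $\|W_0\|_1+\|W_0\|_\infty\le c\|f\|$. The integral of $|W_0|$ over $(-\infty,L+1)$ tends to zero as $L'\to\infty$. So a large $L'$ and a smooth cutoff give $W$.

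\emph{Step 2. The matrix $e^{\xi(f)}$ is reachable at cost $c\|f\|$.}

Take $W_1,\dots,W_n$ from Step 1 with error $1/n$, each to the right of the previous one, and put $W=n^{-1}\sum W_j$. Then $\|W\|_1\le c\|f\|$ and $\|W\|_\infty\le c\|f\|/n$. By Eq.~(\ref{born}), $M_{W_j/n}=I+\xi(f)/n+O(n^{-2})$ uniformly in $j$. The product of these $n$ matrices tends to $e^{\xi(f)}$.

\emph{Step 3. There is $d_0>0$ such that every $g\in G$ with $d=\|g-I\|\le d_0$ is reachable at cost $c\sqrt d$.}

Let $d>0$, write $g$ as in Eq.~(\ref{su}), and put $\theta={\rm Im}\,\alpha$. The identity $2\,{\rm Re}(\alpha-1)=|\beta|^2-|\alpha-1|^2$ gives
\[
g=I+\xi(\beta)+{\rm diag}(-i\theta,i\theta)+O(d^2).
\]
Take $f_1=i\theta/(2\sqrt d)$ and $f_2=\sqrt d$. Both have norm at most $\sqrt d$, and $[\xi(f_1),\xi(f_2)]={\rm diag}(-i\theta,i\theta)$. Therefore
\begin{equation}
\tilde g=e^{\xi(\beta)}e^{\xi(f_1)}e^{\xi(f_2)}e^{-\xi(f_1)}e^{-\xi(f_2)}=g+O(d^{3/2}).
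\end{equation}
By Step 2, $\tilde g$ is reachable at cost $c\sqrt d$. If $d_0$ is small, then $\|g\tilde g^{-1}-I\|\le d/4$.

Now iterate, with $g_0=g$ and $g_{n+1}=g_n\tilde g_n^{-1}$, stopping if $g_n=I$. Then $\|g_n-I\|\le4^{-n}d$ and $\tilde g_n\cdots\tilde g_0\to g$. The costs add up to at most $2c\sqrt d$.

\emph{Step 4. Every $g\in G$ is reachable at a finite cost $\kappa_g$.}

Write $\alpha=|\alpha|e^{i\vartheta}$ with real $\vartheta\in\cA$. The path $\alpha_t=(1+t^2|\beta|^2)^{1/2}e^{it\vartheta}$, $\beta_t=t\beta$ joins $I$ to $g$ in $G$. So $g$ is a finite product of elements covered by Step 3.

\emph{Step 5. Exact realization.}

Let $g\in G$ and $L,\eta>0$. By Step 4, choose $W_0\in C_c^\infty(L,\infty)$ with $\|W_0\|_1\le\kappa_g$ such that $g_1=gM_{W_0}^{-1}$ is within $d_0/4$ of $I$. Suppose $\|g_n-I\|\le4^{-n}d_0$. By Step 3, choose $W_n$ supported to the right of $n$ and of all earlier pieces, with $\|W_n\|_1\le c2^{-n}$, such that $g_{n+1}=g_nM_{W_n}^{-1}$ is within $4^{-n-1}d_0$ of $I$. Every piece can be taken with $\|W_n\|_\infty\le\eta$.

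The sum $W=\sum W_n$ is locally finite, hence smooth. It satisfies $\|W\|_\infty\le\eta$ and $\|W\|_1\le\kappa_g+c$. Continuity in $L^1$ gives $M_W=\lim M_{W_n}\cdots M_{W_0}=g$.

Finally, let $S$ be admissible with entries in $\cA$. Its phase shifts can be chosen in $\cA$, so $g_S\in G$. Apply Step 5 to $g=g_SM_{V_01_{(0,\infty)}}^{-1}$ and use Lemma~\ref{half}. This proves (c) and sufficiency in (a). Sufficiency in (b) follows because a Helson set has $\cA_+=\cA=C(K)$. \qed

\subsection{Prove Surjectivity on a Fixed Interval}

The potentials just constructed have long tails. The next theorem shows that tails are unnecessary for finite sets and unavoidable for infinite ones.

\begin{theorem}\label{thF}
(a) Let $K\subset(0,\infty)$ be finite, let $0\le b<a$, and let $V_0$ be a symmetric potential supported in $[-b,b]$. For every admissible $S$ on $K$ there is $W\in C_c^\infty(b,a)$ such that $V=V_0+W(|x|)$ has $S_V|_K=S$.

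(b) Let $K\subset(0,\infty)$ be compact and infinite. Let $\omega\ge1$ be a weight with $\omega(x)\to\infty$ as $|x|\to\infty$. Then some continuous admissible $S$ on $K$ is not realized by any $V$ with $\omega V\in L^1$.
\end{theorem}

\emph{Proof.} (a) Lemma~\ref{short} in the Appendix shows that a potential in $C_c^\infty(b,a)$ can have arbitrary transfer matrices in $SU(1,1)$ at the points of $K$. Choose them to be $g_SM_{V_01_{(0,\infty)}}^{-1}$ and apply Lemma~\ref{half}.

(b) Consider the potentials with $\|\omega V\|_1\le n$. By Eq.~(\ref{dyson}), cutting them off outside $[-L,L]$ changes $M_V|_K$ by an amount that tends to zero uniformly as $L\to\infty$. For fixed $L$, the cut-off transfer matrices are uniformly bounded and uniformly Lipschitz in $k$. So the functions $1/T$ of these potentials form a precompact subset of $C(K)$.

Taking the union over $n$, all attainable functions ${\rm Im}(1/T)$ lie in a countable union of compact sets. By Baire's theorem this union contains no ball of the infinite-dimensional space $C(K,\R)$. Hence some $S$ of the form (\ref{test}), with continuous $f$, is not attained. \qed

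\subsection{Prove and Disprove Injectivity}

For $a>0$ and $1\le p\le\infty$, let $\mathcal V_p$ be the set of symmetric potentials in $L^p$ supported in $[-a,a]$.

\begin{theorem}\label{thI}
For any set $\Lambda\subset(0,\infty)$ the following are equivalent.

(i) The map $V\mapsto S_V|_\Lambda$ is injective on $\mathcal V_p$.

(ii) The map $V\mapsto e^{2i\delta_-}|_\Lambda$ is injective on $\mathcal V_p$.

(iii) The only $h\in L^p(0,a)$ with $\int_0^ah(x)\cos2kx\,dx=0$ for all $k\in\Lambda\cup\{0\}$ is $h=0$.

If (iii) fails, there are two distinct potentials in $\mathcal V_p$, of arbitrarily small norm, with the same S-matrix on $\Lambda$ and the same $T$ at every $k>0$.
\end{theorem}

Clearly (ii) implies (i). The equivalence of (ii) and (iii) is essentially Horv\'ath's \cite{Hor}, and we include the direction that we need. The new statement is that (i) implies (iii). All three conditions concern the whole class $\mathcal V_p$; we do not decide whether a particular potential is determined by fewer energies.

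\subsubsection{Completeness implies injectivity}

Assume (iii), and let $V_1,V_2\in\mathcal V_p$ have the same $e^{2i\delta_-}$ on $\Lambda$. Put $q=V_1-V_2$, and let $\psi_j$ be the odd solutions with $\psi_j'(0)=1$. For $k\in\Lambda$ these solutions are proportional on $x\ge a$. Their Wronskian then vanishes at both $0$ and $a$. So the entire function
\[
\Delta(k)=2k^2\int_0^aq\,\psi_1\psi_2\,dx
\]
vanishes on $\Lambda\cup\{0\}$.

For an integrable potential, the transformation operator \cite{Mar,Hor} gives
\[
k\psi_j(x)=\sin kx+\int_0^xQ_j(x,t)\sin kt\,dt ,
\]
where $Q_j$ is continuous and independent of $k$. Multiply the two formulas and use $2\sin ks\sin kt=\cos k(s-t)-\cos k(s+t)$. The result is
\[
2k^2\psi_1\psi_2=1-\cos2kx-\int_0^xH(x,t)\cos2kt\,dt
\]
with a bounded kernel $H$ independent of $k$. Consequently
\begin{equation}\label{volt}
\Delta(k)=\int_0^aq\,dx-\int_0^ah(t)\cos2kt\,dt,\qquad h(t)=q(t)+\int_t^aH(x,t)q(x)\,dx ,
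\end{equation}
and $h\in L^p(0,a)$.

Condition (iii) forces $\Lambda$ to be infinite. If $\Lambda$ is bounded, then $\Delta\equiv0$. So in all cases $\Delta$ has arbitrarily large real zeros, and the Riemann--Lebesgue lemma gives $\int_0^aq\,dx=0$. Now (iii) gives $h=0$, and the Volterra equation in (\ref{volt}) gives $q=0$. This proves (ii). \qed

\subsubsection{Incompleteness disproves injectivity}

Let $h\neq0$ violate (iii). We may take $h$ real, and we extend it by zero for $x>a$. For small $\varepsilon>0$ put
\[
w(x)=\varepsilon\int_0^xh(|t|)\,dt .
\]
This function is odd, and it vanishes outside $[-a,a]$ because $\int_0^ah\,dx=0$. Integration by parts gives
\begin{equation}\label{wzero}
\hat w(k)=-\frac{\varepsilon}{ik}\int_0^ah(x)\cos2kx\,dx=0\qquad(k\in\Lambda).
\end{equation}

Let $u$ be real, odd and supported in $[-a,a]$, with $u'\in L^p$. The two potentials $V_\pm=u^2\pm u'$ belong to $\mathcal V_p$. If
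\[
y'=uy+ikz,\qquad z'=-uz+iky,
\]
then differentiation shows that $y$ solves Eq.~(\ref{schr}) with $V_+$ and $z$ solves it with $V_-$. Put $y=Y_1e^{ikx}+Y_2e^{-ikx}$ and $z=Y_1e^{ikx}-Y_2e^{-ikx}$. The system becomes
\begin{equation}\label{zs}
Y_1'=ue^{-2ikx}Y_2,\qquad Y_2'=ue^{2ikx}Y_1 .
\end{equation}
Outside $[-a,a]$, the amplitudes of $y$ are $(Y_1,Y_2)$ and those of $z$ are $(Y_1,-Y_2)$. So $M_{V_+}$ is the propagator of Eq.~(\ref{zs}), and $M_{V_-}$ has the same $\alpha$ and the opposite $\beta$. By Eq.~(\ref{su}), the two potentials have the same $T$ everywhere, and the same S-matrix wherever $\beta=0$.

Iterating Eq.~(\ref{zs}) gives, for $V_+$,
\begin{equation}\label{beta}
\beta(k)=\sum_{n\ {\rm odd}}\int_{x_1>\dots>x_n}u(x_1)\cdots u(x_n)\,e^{2ik(x_1-x_2+\dots+x_n)}\,dx .
\end{equation}
For small $\varepsilon$, Lemma~\ref{inv} in the Appendix provides $u$ as above with $\beta=\hat w$ and $\|u'\|_p=O(\varepsilon)$. By Eq.~(\ref{wzero}), $S_{V_+}=S_{V_-}$ on $\Lambda$. Since $w\neq0$, we have $u\neq0$, and so $V_+-V_-=2u'\neq0$. Also $\|V_\pm\|_p=O(\varepsilon)$. This completes the proof of Theorem~\ref{thI}. \qed

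\subsubsection{The critical density}

Let $D(\Lambda)$ be the Beurling--Malliavin effective density of $\Lambda\cup(-\Lambda)$. It equals $1/s$ for $\Lambda=\{s,2s,\dots\}$, and we take it to be infinite if $\Lambda$ has a finite accumulation point. The Beurling--Malliavin theorem \cite{BM} states that $\{e^{\pm2ikx}\}_{k\in\Lambda}$ is complete in $L^2(-r,r)$ for $r<\pi D(\Lambda)/2$ and incomplete for $r>\pi D(\Lambda)/2$.

\begin{corollary}
If $D(\Lambda)>2a/\pi$, the S-matrix on $\Lambda$ determines every $V\in\mathcal V_1$. If $D(\Lambda)<2a/\pi$, two distinct smooth symmetric potentials supported in $[-a,a]$ have the same S-matrix on $\Lambda$.
\end{corollary}

\emph{Proof.} In the first case, suppose that $h\in L^1$ violates (iii). Convolve $h(|x|)$ with a narrow smooth bump. This gives a nonzero $L^2$ function whose transform vanishes on $\pm\Lambda$, supported in $(-r,r)$ for some $r<\pi D(\Lambda)/2$. That contradicts completeness.

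In the second case there is a nonzero $h_0\in L^2(-r,r)$, with $r<a$, whose transform vanishes on $\pm\Lambda$. Its real, imaginary, even and odd parts share this property, so we may take $h_0$ real and either even or odd. Convolve it with a narrow even bump, and differentiate twice if it is even or once if it is odd. We obtain a nonzero even $h\in C_c^\infty(-a,a)$ that violates (iii). Then $w$ is smooth, and so are $u$ and $V_\pm$ by Lemma~\ref{inv}. \qed

\section{Application}

We now apply the theorems to some concrete sets of energies, and then to the square well and the delta potential.

First, the set $\{1\}\cup\{1+2^{-n}\}_{n\ge1}$ is a Helson set, by Sidon's inequality for lacunary sums \cite{Kah}. So every continuous admissible S-matrix on it comes from a smooth symmetric integrable potential. The same holds on some Cantor sets of Hausdorff dimension one, since there are Helson sets of this kind \cite{Wik2}.

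In contrast, $\{1\}\cup\{1+1/n\}_{n\ge1}$ contains the arithmetic progressions $\{1+j/m!\}_{j=1}^m$ of unbounded length, so it is not a Helson set \cite{Kah}. Its attainable S-matrices are still described exactly by Theorem~\ref{thH}(a), because every countable compact $K$ has $\cA_+=\cA$. Indeed, a functional on $\cA$ is given by a bounded uniformly continuous function with countable spectrum. Such a function is almost periodic \cite{Loo}, so its supremum norms on $(0,\infty)$ and on $\R$ agree. By duality, the transform maps $L^1(0,\infty)$ onto $\cA$.

Second, let $\Lambda=\{\pi n/2a\}_{n\ge1}$. The functions in (iii) form the cosine basis of $(0,a)$, so the S-matrix on $\Lambda$ determines every $V\in\mathcal V_p$. If the single point $\pi m/2a$ is removed, then $h=\cos(\pi mx/a)$ violates (iii). Injectivity is lost, although both phase shifts are known at all the remaining points.

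Third, the delta potential $-\gamma\delta(x)$, $\gamma>0$, has
\[
S=\frac1{1-i\tau}\begin{pmatrix}i\tau&1\\1&i\tau\end{pmatrix},\qquad \tau=\frac{\gamma}{2k}.
\]
Take a square well of any depth on $[-b,b]$ with $b<a$. By Theorem~\ref{thF}, a smooth layer in $b<|x|<a$ makes it scatter exactly like this delta potential at any finite set of energies. By Theorem~\ref{thH}(c), a uniformly small smooth tail does the same on any Helson set. Choosing $S=I$ instead makes the well invisible at those energies. On a set satisfying (iii), no potential in $\mathcal V_p$ can imitate the delta potential: the equation $T-R=1$ would force $V=0$, whereas $R\neq0$.

\section{Appendix}

\subsection{Transfer matrices on a short interval}

\begin{lemma}\label{short}
Let $k_1,\dots,k_n>0$ be distinct and let $J$ be a bounded open interval. The map $W\mapsto(M_W(k_j))_{j=1}^n$ sends the real functions in $C_c^\infty(J)$ onto $SU(1,1)^n$.
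\end{lemma}

\emph{Proof.} We use the matrix $P\in SL(2,\R)$ that carries $(\Psi,\Psi')$ across the interval. For fixed $k$ and fixed endpoints, the change of variables from $(\Psi,\Psi')$ to $X$ makes $P\mapsto M$ a bijection of $SL(2,\R)$ onto $SU(1,1)$. Let $\mathcal P_\ell\subset SL(2,\R)^n$ be the set of tuples $(P(k_j))_j$ produced by $C_c^\infty(0,\ell)$. Then $\mathcal P_\ell\mathcal P_{\ell'}\subset\mathcal P_{\ell+\ell'}$.

It suffices to show that every $\mathcal P_\ell$ is dense and has an interior point. Indeed, the product of a dense set and a nonempty open set is the whole group, and it lies in $\mathcal P_{2\ell}$.

\emph{Density.} Expressions in $k$ or $\lambda=k^2$ below stand for the tuples of their values at $k_1,\dots,k_n$. Put
\[
\mathsf L(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad
\mathsf U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
\mathsf F(s)=\begin{pmatrix}\cos ks&k^{-1}\sin ks\\-k\sin ks&\cos ks\end{pmatrix}\in\mathcal P_s .
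\]
Let $\Gamma$ be the set of limits of sequences $P_m\in\mathcal P_{\ell_m}$ with $\ell_m\to0$. It is a closed semigroup. It contains every limit of products $\gamma_m\mathsf F(s_m)\gamma_m'$ with $\gamma_m,\gamma_m'\in\Gamma$ and $s_m\downarrow0$.

Narrow bumps of integral $c$ give $\mathsf L(c)\in\Gamma$ for all real $c$. For $r>0$, direct multiplication gives
\[
\mathsf L\Big(\frac{r^{-1}-1}{s}\Big)\,\mathsf F(s)\,\mathsf L\Big(\frac{r-1}{s}\Big)={\rm diag}(r,r^{-1})+O(s),
\]
so these diagonal matrices lie in $\Gamma$. Conjugating $\mathsf F(s)$ by such a matrix multiplies its upper right entry by $r^2$ and its lower left entry by $r^{-2}$. For $t>0$, the choices $r^2=t/s$ and $r^2=s/t$ give $\mathsf U(t)\in\Gamma$ and $\mathsf L(-t\lambda)\in\Gamma$ in the limit $s\to0$.

Next we obtain their inverses. The element $\mathsf J=\mathsf U(1)\mathsf L(-1)\mathsf U(1)\in\Gamma$ has order four, and $\mathsf J\,\mathsf L(t)\,\mathsf J^{-1}=\mathsf U(-t)$. So $\mathsf U(t)\in\Gamma$ for all real $t$. For small $t>0$, every component of $\mathsf E=\mathsf U(1)\mathsf L(-t\lambda)$ has trace $2-tk_j^2\in(-2,2)$. Thus $\mathsf E$ lies in a compact group, and $\mathsf E^{-1}$ is a limit of positive powers of $\mathsf E$. It follows that $\mathsf L(t\lambda)=\mathsf E^{-1}\mathsf U(1)\in\Gamma$. Taking powers, $\mathsf L(t\lambda)\in\Gamma$ for all real $t$.

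So the Lie algebra of the closed subgroup $\Gamma\cap\Gamma^{-1}$ contains the matrix units $E_{12}$, $E_{21}$ and also $\lambda E_{21}$. Taking brackets, it contains $\lambda^m\,\mathfrak{sl}(2,\R)$ for all $m\ge0$. Since the $k_j^2$ are distinct, it is the whole Lie algebra, and $\Gamma=SL(2,\R)^n$ by connectedness.

Given any tuple $\gamma$, choose $P_m\in\mathcal P_{\ell_m}$ with $\ell_m\to0$ and $P_m\to\mathsf F(\ell)^{-1}\gamma$. Then $\mathsf F(\ell-\ell_m)P_m\in\mathcal P_\ell$ tends to $\gamma$.

\emph{Interior point.} Let $\phi_j,\psi_j$ be the solutions at $k_j$ with initial data $(1,0)$ and $(0,1)$. A variation $v$ of the potential changes $P(k_j)$ according to
\[
P^{-1}\delta P=\int_0^\ell v(x)\begin{pmatrix}-\phi_j\psi_j&-\psi_j^2\\ \phi_j^2&\phi_j\psi_j\end{pmatrix}dx .
\]
The derivative is therefore onto, using $v\in C_c^\infty(0,\ell)$, whenever the $3n$ functions $\phi_j^2,\phi_j\psi_j,\psi_j^2$ are linearly independent.

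We check this for the potential equal to $0$ on $(0,\ell/2)$ and $-1$ on $(\ell/2,\ell)$. Suppose $\sum y_j=0$, where $y_j$ is a quadratic form in $\phi_j,\psi_j$. On the left half, $y_j$ is a combination of $1$, $\cos2k_jx$ and $\sin2k_jx$. The frequencies are distinct, so $y_j$ is a constant $c_j$ there.

Put $t=x-\ell/2$. Then $y_j$ is $c_j$ times the sum of the squares of the two solutions that equal $\cos k_jt$ and $\sin k_jt$ on the left. On the right half this gives
\[
y_j=c_j\big(1-\kappa_j^{-2}\sin^2\kappa_jt\big),\qquad \kappa_j^2=k_j^2+1 .
\]
The frequencies are again distinct, so every $c_j=0$.

Linear independence persists under small $L^1$ perturbations, so it holds at some $W\in C_c^\infty(0,\ell)$. The inverse function theorem, applied along $3n$ smooth directions, gives an interior point of $\mathcal P_\ell$. \qed

\subsection{Prescribing the coefficient $\beta$}

Global inverse theorems for the system (\ref{zs}) are known \cite{FHMP,KM}. We need only a local version that keeps track of derivatives.

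\begin{lemma}\label{inv}
Let $w$ be real, odd and supported in $[-a,a]$, with $w'\in L^p(\R)$ and $\|w\|_1<1/8$. There is a real odd $u$ supported in $[-a,a]$, with $\|u'\|_p\le\frac43\|w'\|_p$, for which the series (\ref{beta}) equals $\hat w$. If $w$ is smooth, so is $u$.
\end{lemma}

\emph{Proof.} For odd $n$, let $\Phi_n(u_1,\dots,u_n)$ be the density of the image of the measure $1_{x_1>\dots>x_n}\prod u_j(x_j)\,dx$ under the map $s=x_1-x_2+\dots+x_n$. The series (\ref{beta}) is the transform of $u+\Theta(u)$, where
\[
\Theta(u)=\sum_{n=3,5,\dots}\Phi_n(u,\dots,u).
\]
The function $|\Phi_n|$ is bounded by a convolution of the functions $|u_j(\pm x)|$. Young's inequality gives, for each $j$,
\[
\|\Phi_n(u_1,\dots,u_n)\|_p\le\|u_j\|_p\prod_{i\neq j}\|u_i\|_1 .
\]
Hence $\Theta$ is analytic on the unit ball of $L^1(\R)$. For $\|u\|_1\le1/4$, its derivative $d\Theta(u)$ has norm at most $\sum_{n=3,5,\dots}n4^{1-n}<1/4$ on both $L^1$ and $L^p$.

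So $u\mapsto w-\Theta(u)$ is a contraction of the ball $\|u\|_1\le1/4$. Its fixed point solves $u+\Theta(u)=w$. By the inverse function theorem, $u$ depends smoothly on $w$ in the ball $\|w\|_1<1/8$ of $L^1(\R)$.

The map $\Theta$ preserves real functions. It preserves support in $[-a,a]$, since $x_n\le s\le x_1$. It preserves oddness, as the substitution $x_j\mapsto-x_{n+1-j}$ shows. The fixed point therefore has all three properties.

Because $n$ is odd, $\Theta$ also commutes with translations, and so does the map $w\mapsto u$. Since $w'\in L^1$, the curve $t\mapsto w(\cdot+t)$ is $C^1$ in $L^1$. Hence so is $t\mapsto u(\cdot+t)$. This means that $u'\in L^1$ and $u'=(I+d\Theta(u))^{-1}w'$. The Neumann series converges in $L^p$ as well and gives the stated bound. If $w$ is smooth, both curves are $C^\infty$ in $L^1$, and $u$ is smooth. \qed

\end{document}
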